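# Lusztig's new basis of C[M(Sₙ)] is a monomial basis

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite group $\Gamma$, let $M(\Gamma)$ be the set of conjugacy classes of pairs $(x,\sigma)$, where $x\in\Gamma$ and $\sigma$ is an irreducible character of the centralizer $Z(x)$. The non-abelian Fourier transform $A$ of [L79] is the operator on $\mathbf C[M(\Gamma)]$ for which the coefficient of $(x,\sigma)$ in $A(y,\tau)$ is

$$\{(x,\sigma),(y,\tau)\}=\frac1{|Z(x)||Z(y)|}\sum_{g\in\Gamma:\ gyg^{-1}\in Z(x)}\tau(g^{-1}x^{-1}g)\,\sigma(gyg^{-1}).$$

Call $f\in\mathbf C[M(\Gamma)]$ *positive* if its coefficients are real and $\ge0$. Call it *bipositive* if $f$ and $Af$ are positive.

For $n\le5$, Lusztig [L26] constructs an explicit subset $B(S_n)$ of $\mathbf C[M(S_n)]$. We recall it in §3, where two misprints in its definition are corrected. His main result is the following.

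**Theorem 1** (Lusztig [L26, 0.2]). *For $n\le5$, the set $B(S_n)$ is a basis of $\mathbf C[M(S_n)]$ with these properties.*

1. **(I)** *Every element of the basis is bipositive.*
2. **(II)** *There is a unique bijection $m\mapsto b_m$ from $M(S_n)$ to the basis such that $m$ has nonzero coefficient in $b_m$. This coefficient is $1$.*
3. **(III)** *For some order, the matrix expressing the basis in terms of $M(S_n)$ is upper triangular with diagonal entries $1$.*
4. **(IV)** *For some order, the matrix of $A$ in the basis is upper triangular with diagonal entries $\pm1$.*

**Previous work.** An earlier basis was constructed in [L20], and the triangularity of $A$ was studied in [L20a]; see also [L24]. According to [L26, 0.3], the case $n=5$ of [L20] contained an error, and [L26] replaces the relevant parts of [L20] and [L20a].

The only proof of Theorem 1 that I know is the one in [L26]. It computes Fourier transforms on the cyclic groups of order $3,4,5$ and tabulates all basis elements (39 for $S_5$). It reads (III) off their expansions, many of which are quoted from [L20]. It leaves three cases of (I) to direct computation, and proves (IV) by locating terms in the tables.

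**What is new.** We observe that $B(S_1),\dots,B(S_5)$ are the monomials in one set of generators for the induction product, and that $A$ is an algebra automorphism. This gives a short proof of Theorem 1, for Lusztig's own basis.

- Each generator has a complete symmetric function as leading part. So (II) and (III) follow from Young's rule.
- Property (I) need only be checked on generators.
- Property (IV) need only be checked on generators modulo products. For $S_5$ this replaces a space of dimension 39 by the functions on six points, and $A$ just permutes the points.

No table of basis elements and no Fourier matrix is needed. From Lusztig's papers we use only definitions. Beyond elementary character theory, the inputs are Young's rule and the classical description of the characters of wreath products.

If one asks only for *some* basis with (I)–(IV), there is an even shorter argument, valid for every $n$. It is given in §7 and is independent of §§3–6, apart from the formal implication (III)⇒(II).

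**Theorem 2.** *For a finite group $\Gamma$, the space $\mathbf C[M(\Gamma)]$ has a basis with properties (I)–(IV) if and only if every commuting pair $(x,y)$ in $\Gamma$ is conjugate to $(x^{-1},y^{-1})$. This condition holds for all symmetric groups.*

## 2. Commuting pairs and the induction product

We use the standard model of $\mathbf C[M(\Gamma)]$ as the space of conjugation-invariant functions on commuting pairs in $\Gamma$ (compare [L87]). For a class function $\eta$ on $Z(x)$, let $[x,\eta]$ be the invariant function that equals $\eta(y)$ at $(x,y)$ and vanishes when the first entry is not conjugate to $x$. Identify $(x,\sigma)\in M(\Gamma)$ with $[x,\sigma]$.

Thus $f$ is positive if and only if every $f(x,\cdot)$ is a nonnegative combination of characters of $Z(x)$. One such combination is $\delta$, the indicator function of the identity.

For $f=[y,\tau]$, the number $\{(x,\sigma),(y,\tau)\}$ equals $|Z(x)|^{-1}\sum_{u\in Z(x)}f(u,x^{-1})\sigma(u)$. This is the multiplicity of $\sigma$ in $u\mapsto f(u^{-1},x^{-1})$. Hence, for all $f$,

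$$(Af)(x,y)=f(y^{-1},x^{-1}).\tag{1}$$

In particular $A^2=1$.

In $S_n$, every commuting pair $(x,y)$ is conjugate to $(x^{-1},y^{-1})$; this is well known, see [D]. Indeed, each orbit of $\langle x,y\rangle$ on $\{1,\dots,n\}$ can be identified with a quotient of this abelian group, and inversion on each orbit gives the conjugating permutation. So **for $S_n$, the operator $A$ exchanges the two variables.**

For $H\trianglelefteq H'\le\Gamma$, Lusztig's map $\mathbf s_{H,H'}:\mathbf C[M(H'/H)]\to\mathbf C[M(\Gamma)]$ is pullback to $H'$, followed by the induction $[x,\eta]\mapsto[x,\operatorname{Ind}_{Z_{H'}(x)}^{Z_\Gamma(x)}\eta]$. The formula for an induced character gives

$$(\mathbf s_{H,H'}f)(x,y)=\sum_{uH'\in\Gamma/H'\text{ fixed by }x,y}f(u^{-1}xuH,\ u^{-1}yuH).\tag{2}$$

This map commutes with $A$, by (1). It preserves positivity, because pullback and induction take characters to characters.

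Put $R_n=\mathbf C[M(S_n)]$ and $R=\bigoplus_{n\ge0}R_n$. For $f\in R_a$ and $f'\in R_b$, define $ff'=\mathbf s_{1,S_a\times S_b}(f\otimes f')\in R_{a+b}$. By (2),

$$(ff')(x,y)=\sum_J f(x|_J,y|_J)\,f'(x|_{J^c},y|_{J^c}),\tag{3}$$

where $J$ runs over the $a$-element subsets stable under $x$ and $y$. So $R$ is a commutative associative algebra, $A$ is an automorphism of $R$, and products of bipositive elements are bipositive.

Let $D_n\subset R_n$ be the span of the products of two elements of positive degree. Call a commuting pair *transitive* if it generates a transitive subgroup of $S_n$. Then

$$D_n=\{f\in R_n: f\text{ vanishes on all transitive pairs}\}.\tag{4}$$

Indeed, products vanish on transitive pairs by (3). Conversely, the indicator function of the class of an intransitive pair is a multiple of the product of the indicator functions attached to its orbits. We write $\equiv$ for congruence modulo $D_n$.

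## 3. The basis consists of monomials

In $S_n$, let $g$ be an $n$-cycle. Let $\chi$ be the character of $Z(g)=\langle g\rangle$ with $\chi(g)=e^{2\pi i/n}$, and put $\rho_n=\operatorname{Ind}_{\langle g\rangle}^{S_n}1$.

In $S_4$, take $g=(1324)$, $z=g^2=(12)(34)$, $t=(12)$ and $\Delta=Z(z)$. Then $S_4/\Delta$ is the set of the three *pairings* of $\{1,2,3,4\}$. Its permutation character $\omega$ is $3$ at $1$ and $z$, is $1$ at $t$ and $g$, and is $0$ on 3-cycles. Put

$$W=\mathbf s_{S_2\times S_2,\Delta}:R_2\to R_4 .$$

By (2), $(Wf)(x,y)$ is the sum of $f(\bar x,\bar y)$ over the pairings fixed by $x$ and $y$, where $\bar x,\bar y$ are the induced permutations of the two blocks.

In $S_5$, let $\kappa$ be the sum of the irreducible characters indexed by $(5)$, $(3,2)$ and $(3,1,1)$. If $F$ counts fixed points, the permutation character on ordered pairs of distinct points is $F(F-1)=\kappa+2(F-1)$. So $\kappa=(F-1)(F-2)$. Put $\zeta=e^{2\pi i/5}$ and $\phi=-\zeta^2-\zeta^3=(1+\sqrt5)/2$.

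The **generators** are the following elements.

- $E_n=[1,1]\in R_n$, for $1\le n\le5$.
- The constant function $L_n=\sum_x[x,1]\in R_n$, for $2\le n\le5$. The sum is over conjugacy classes.
- The nine elements $P_{n,j}\in R_n$ below.
- $WE_2$, $WL_2$ and $WP_{2,1}$.

$$\begin{aligned}
P_{2,1}&=[g,\chi]+[1,\rho_2], & P_{5,1}&=[g,\chi]+[1,\rho_5],\\
P_{3,1}&=[g,\chi]+[1,1], & P_{5,2}&=[g,\phi\chi+\chi^2]+[1,\rho_5],\\
P_{3,2}&=[g,\chi+\chi^2]+[1,\rho_3], & P_{5,3}&=[g,\chi^2+\chi^3]+[1,\kappa],\\
P_{4,1}&=[g,\chi]+[z,\operatorname{sgn}]+[1,\omega], & P_{5,4}&=[g,\chi+\chi^2+\chi^3+\chi^4]+[1,\rho_5],\\
P_{4,3}&=[g,\chi+\chi^3]+[z,\operatorname{Ind}_{\langle g\rangle}^{\Delta}\chi^2]+[1,\rho_4].
\end{aligned}$$

The elements $E_n$ and $P_{n,j}$ make up Lusztig's set $Prim(S_n)$. He writes them as $P_{\xi^0}$ and $P_{\xi^j}$, with $\xi=e^{2\pi i/n}$. In his notation, $\omega=1+\sigma$, $\operatorname{sgn}|_\Delta=\epsilon'$, $\operatorname{Ind}_{\langle g\rangle}^\Delta\chi^2=\epsilon'+\epsilon''$ and $\kappa=1+\nu+\lambda^2$.

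By definition, $B(S_n)$ consists of the elements $\mathbf s_{H,H'}P$, where $(H,H')$ runs over a list given in [L26, 3.1] and $P\in Prim(H'/H)$. For $n=1,\dots,5$ the lists have $1,3,5,12,18$ members. They are exactly the unordered direct products, of total degree $n$, of the pairs in this table.

| $(H,H')$ | degree | the elements $\mathbf s_{H,H'}P$ |
|---|---|---|
| $(1,S_m)$ | $m\ge1$ | $E_m$ and the $P_{m,j}$ |
| $(S_m,S_m)$ | $m\ge2$ | $L_m$ |
| $(S_2\times S_2,\Delta)$ | $4$ | $WE_2$, $WP_{2,1}$ |
| $(\Delta,\Delta)$ | $4$ | $WL_2$ |

Two quotients $H'/H$ are not symmetric groups. The set $Prim(S_3\times S_2)$ consists of all six tensor products of primitive elements. The set $Prim(S_2\times S_2)$ consists of the three unordered ones: $E_2\otimes E_2$, $P_*=P_{2,1}\otimes E_2$ and $P_{2,1}\otimes P_{2,1}$.

Transitivity of induction gives

$$\mathbf s_{H_1\times H_2,\,H_1'\times H_2'}(f_1\otimes f_2)=(\mathbf s_{H_1,H_1'}f_1)(\mathbf s_{H_2,H_2'}f_2).$$

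So the definition says that **$B(S_n)$ is the family of all monomials of degree $n$ in the generators.**

**Two misprints in [L26, 2.1].** The description above corrects the following.

(a) The expansion of $P_{i^3}$ has $(1,\lambda^3)$ in place of $(1,\lambda^2)$. Our $P_{4,3}$ is the element given by Lusztig's other formula for $P_{i^3}$, in [L26, 2.2].

(b) The first term of $P_*$ is printed as $(g_2,\epsilon)\otimes(g_2,\epsilon)$ in place of $(g_2,\epsilon)\otimes(1,1)$. The image of the printed element in $R_4$ has no term $[t,\cdot]$, whereas [L26, 3.2, 3.4] requires one. Moreover, (III) would be false with the printed element. Its image differs from $P_{2,1}^2$ by twice an integral vector, so the integral transition matrix for $S_4$ would have even determinant.

## 4. Proof of (III) and (II)

A *colour* is a pair $c=(k,j)$ of integers with $0\le j<k$. Let $x\in S_{kr}$ be a product of $r$ disjoint $k$-cycles, so that $Z(x)=C_k\wr S_r$. For a partition $\lambda$ of $r$, put $s^c_\lambda=[x,\sigma]$, where $\sigma$ is the irreducible representation $\lambda$ of $S_r$, extended so that each cycle of $x$ acts as $e^{2\pi ij/k}$. Put $h^c_r=s^c_{(r)}$. For example,

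$$E_n=h_n^{(1,0)},\qquad [g,\chi^j]=h_1^{(n,j)},\qquad [z,1]=h_2^{(2,0)},\qquad [z,\operatorname{sgn}]=h_2^{(2,1)}.$$

Centralizers in $S_n$ are products of groups $C_k\wr S_r$. The character theory of these groups [M, Ch. I, Appendix B] says two things:

- The elements of $M(S_n)$ are the products $s_{\boldsymbol\lambda}=\prod_cs^c_{\lambda(c)}$ of degree $n$, each occurring once. Here $\boldsymbol\lambda$ assigns a partition to each colour.
- For fixed $c$, the $s^c_\lambda$ multiply like Schur functions.

In particular, Young's rule [M, Ch. I, §6] gives

$$h^c_{\lambda_1}h^c_{\lambda_2}\cdots=s^c_\lambda+(\text{a combination of }s^c_\mu\text{ with }\mu\text{ strictly dominating }\lambda).\tag{5}$$

The *weight* of $s_{\boldsymbol\lambda}$ is the vector $(|\lambda(c)|)_c$. Weights grade the algebra $R$. Order the colours first by $j$ and then by $k$. For $k\le5$ this reads

$$(1,0)<(2,0)<\dots<(5,0)<(2,1)<(3,1)<\dots<(5,4).$$

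Compare two weights at the largest colour where they differ. This order is compatible with addition. The *leading part* of a nonzero element of $R$ is its component of largest weight.

**Lemma 3.** *The leading parts of the generators are the $h_r^{(k,j)}$ with $kr\le5$, each occurring once.*

*Proof.* An element $[x,\sigma]$ involves only colours $(k,j)$ for which $k$ is a cycle length of $x$. If $\sigma=1$, it involves only colours with $j=0$. So the definitions show that $E_n$, $L_n$ and $P_{n,j}$ have leading parts $h_n^{(1,0)}$, $h_1^{(n,0)}$ and $h_1^{(n,j)}$.

This leaves $h_2^{(2,0)}$, $h_2^{(2,1)}$ and $h_1^{(4,2)}$. Now $z$ fixes all three pairings, but preserves both blocks only in $\{12\,|\,34\}$. The elements $t$ and $g$ fix only this pairing; $t$ preserves its blocks and $g$ exchanges them. Hence

$$\begin{aligned}
WE_2&=[z,1]+[t,1]+[1,\omega],\\
WL_2&=[z,\operatorname{sgn}]+[g,1]+2[z,1]+[t,1]+[1,\omega],\\
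WP_{2,1}&=[g,\chi^2]+(\text{terms }[x,\sigma]\text{ with }x^2=1).
\end{aligned}$$

In each line the first term is the leading part. ∎

Let $b^c_r$ be the generator with leading part $h^c_r$. The monomials of degree $n\le5$ are then the products $b_{\boldsymbol\lambda}=\prod_c\prod_ib^c_{\lambda(c)_i}$, one for each $s_{\boldsymbol\lambda}\in M(S_n)$. The leading part of $b_{\boldsymbol\lambda}$ is $\prod_c\prod_ih^c_{\lambda(c)_i}$.

Order $M(S_n)$ by weight, and within a weight by any total order refining reverse dominance in all colours. By (5),

$$b_{\boldsymbol\lambda}=s_{\boldsymbol\lambda}+(\text{earlier elements of }M(S_n)).$$

So $B(S_n)$ is a basis and (III) holds.

Property (II) follows formally. If $p$ is a permutation of $M(S_n)$ such that each $m$ occurs in $b_{p(m)}$, then $m\le p(m)$ for all $m$. This forces $p$ to be the identity.

## 5. Proof of (I)

The generators are positive, so it suffices to show that their transforms are positive. We have $AL_n=L_n$ and $AE_n=\sum_x[x,\delta]$, and $W$ preserves bipositivity. Only the $P_{n,j}$ remain. The next two lemmas treat them, and also record what we need for (IV).

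**Lemma 4.** *Let $n\in\{2,3,5\}$, and let $P=[g,\psi]+[1,\eta]$ be one of the $P_{n,j}$. Then $AP$ is positive. If $P\ne P_{5,1}$, then*

$$AP\equiv P+(\eta(g)-\psi(1))(AE_n-E_n).\tag{6}$$

*Proof.* Since $n$ is prime, $\rho_n$ equals $(n-1)!$ at $1$, equals $n-1$ on $n$-cycles, and vanishes elsewhere. Put $d=\psi(1)$ and $\eta'=\eta-\frac d{n-1}\rho_n$. Define $\psi^*(1)=d$, and $\psi^*(g^a)=\psi(g^{1/a})$ for $a\in\mathbf F_n^\times$. The pair $(g^a,g)$ is conjugate to $(g,g^{1/a})$, so exchanging the variables gives

$$AP=[g,\psi^*]+\tfrac d{n-1}[1,\rho_n]+\sum_x\eta'(x)\,[x,\delta].\tag{7}$$

All values of $\eta'$ are $\ge0$:

- If $\eta=\rho_n$, this holds because $d\le n-1$.
- For $P_{3,1}$, it holds because $\rho_3\le2$.
- For $P_{5,3}$, the function $\kappa=(F-1)(F-2)$ is nonnegative, and it agrees with $\frac12\rho_5$ at $1$ and at $g$.

Suppose $P\ne P_{5,1}$. We claim that $\psi^*=\psi$. Inversion on $\mathbf F_n^\times$ is trivial for $n\le3$. For $n=5$ it only exchanges $2$ and $-2$, so we need $\psi(g^2)$ to be real. For $j=2,3,4$ this value is $\phi\zeta^2+\zeta^4=-1$, $\zeta^4+\zeta$ and $-1$ respectively. This proves the claim, so $AP$ is positive by (7).

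Up to conjugacy, the transitive pairs are $(g,1)$, $(1,g)$ and the $(g,g^a)$ with $a\ne0$. At these, $AP-P$ takes the values $\eta(g)-d$, $d-\eta(g)$ and $0$. With (4), this gives (6).

Finally, let $P=P_{5,1}$. By (7), only $AP(g,\cdot)=\psi^*+3\delta$ needs checking. The coefficient of $\chi^l$ in it is

$$\tfrac15\Big(4+\sum_{a\in\mathbf F_5^\times}\zeta^{1/a-la}\Big).$$

The sum is real, by the substitution $a\mapsto-a$, and has absolute value at most $4$. So the coefficient is $\ge0$. ∎

**Lemma 5.** *For $P=P_{4,1}$ and $P=P_{4,3}$, the element $AP$ is positive and $AP\equiv P$.*

*Proof.* The element $P_{4,3}$ is induced from the function $\frac12\sum_{a=0}^3[g^a,\chi^a+\chi^{-a}]$ for the group $\langle g\rangle$. This function is $(g^a,g^b)\mapsto\frac12(i^{ab}+i^{-ab})$, which is symmetric. So $AP_{4,3}=P_{4,3}$.

For $P=P_{4,1}$, we read $AP(x,y)=P(y,x)$ from the definition.

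| $x$ | nonzero values of $AP(x,\cdot)$ |
|---|---|
| 3-cycle | none |
| $1$ | $3$ at $1$; $1$ on double transpositions and 4-cycles |
| $g$ | $1,i,-1,-i$ at $1,g,g^2,g^3$ |
| $t$ | $1$ at $1$; $-1$ at $z$ |
| $z$ | $3$ at $1$; $1$ on double transpositions; $-1$ at $g^{\pm1}$ |

The row for $1$ is $\frac12\rho_4$, and the row for $g$ is $\chi$. The row for $t$ is half the character induced from the nontrivial character of $\langle z\rangle$. In the row for $z$, the linear characters of the dihedral group $\Delta$ have multiplicities $(4\pm2\pm2)/8$, and the two-dimensional character has multiplicity $(6-2)/8$. So $AP$ is positive.

The function $AP-P$ is antisymmetric and vanishes at $(g,\cdot)$. So it vanishes whenever either entry is a 4-cycle. Any other transitive pair consists of two distinct double transpositions. Such a pair is conjugate to its transpose, so $AP-P$ vanishes there too. By (4), $AP\equiv P$. ∎

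This proves (I).

## 6. Proof of (IV)

Order the generators by reading this table row by row, from left to right.

| $n$ | generators with $Ab\equiv b$ | the others |
|---|---|---|
| 1 | $E_1$ | |
| 2 | $L_2,\ P_{2,1}$ | $E_2$ |
| 3 | $L_3,\ P_{3,1},\ P_{3,2}$ | $E_3$ |
| 4 | $L_4,\ WL_2,\ WP_{2,1},\ P_{4,1},\ P_{4,3}$ | $WE_2,\ E_4$ |
| 5 | $L_5,\ P_{5,3},\ P_{5,4}$ | $E_5,\ P_{5,2},\ P_{5,1}$ |

We first justify the middle column. The functions $L_n$ are symmetric. So is $P_{2,1}$, which is $-1$ at $(g,g)$ and $1$ elsewhere. Hence $WL_2$ and $WP_{2,1}$ are symmetric. The remaining entries are covered by Lemma 5, or by (6) with $\eta(g)=\psi(1)$.

**Claim.** *If $b$ is a generator of degree $n$, then modulo $D_n$ the element $Ab$ is a linear combination of $b$ and earlier generators in its row.*

By §4, row $n$ spans $R_n/D_n$. So the claim is automatic for the last generator in each row; the same device is used in [L20a, 1.6]. Three generators remain.

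- **$WE_2$.** We have $AWE_2=WAE_2\in W(R_2)$. This space is spanned by $WE_2$, $WL_2$, $WP_{2,1}$ and $W(E_1^2)$. The last lies in $D_4$, because $E_1^2$ is supported at $(1,1)$ and a transitive pair cannot preserve both blocks of a pairing.
- **$E_5$.** We have $E_5+AE_5\equiv\frac15(L_5+P_{5,4})$. Indeed, both sides are $1$ at $(1,g)$ and $(g,1)$, and $0$ at the other transitive pairs.
- **$P_{5,2}$.** This follows from (6) and the case of $E_5$.

This proves the claim. By §4 again, $D_n$ is spanned by monomials in generators of degree less than $n$. So for every generator $b$ there is a scalar $\varepsilon_b$ with

$$Ab=\varepsilon_b\,b+(\text{a polynomial in earlier generators}).$$

Compare monomials by the exponent of the last generator at which they differ. This order is compatible with multiplication, and $A$ is an algebra automorphism. Therefore

$$A(b_1\cdots b_r)=\varepsilon_{b_1}\cdots\varepsilon_{b_r}\,b_1\cdots b_r+(\text{earlier monomials}).$$

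So $A$ is upper triangular on $B(S_n)$. Its diagonal entries are $\pm1$ because $A^2=1$. This proves (IV) and completes the proof of Theorem 1. ∎

**Remarks.**

1. Every generator except $P_{5,2}$ has coefficients in $\mathbf N$, and products preserve this property. So, as stated in [L26, 3.4], the matrix in (III) has entries in $\mathbf N$ apart from a single entry $\phi$.
2. The signs are easy to find. For $n=2,3,4,5$, exchanging the variables has respectively $1,1,2,2$ orbits of size two on the classes of transitive pairs. These are the multiplicities of the eigenvalue $-1$ on $R_n/D_n$. Since $P_{5,2}$ has sign $+1$ by (6), the generators of sign $-1$ are exactly $E_2,E_3,E_4,E_5,WE_2,P_{5,1}$. The sign is multiplicative. In particular $E_4$ has sign $-1$ and $E_2^2$ has sign $+1$; these two values are interchanged in [L26, 2.1].

## 7. Proof of Theorem 2

An element $f$ has real coefficients if and only if $\overline{f(x,y)}=f(x,y^{-1})$ for all commuting pairs. For such an $f$, formula (1) shows that $Af$ has real coefficients if and only if $f$ is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$. If a bipositive basis exists, then every $f$ has this invariance. So the condition is necessary.

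Conversely, assume the condition, which we verified for $S_n$ in §2. Then $A$ is a real involution. We may assume $\Gamma\ne1$. Put $M=M(\Gamma)$ and $e=[1,1]$. The row and the column of $A$ indexed by $e$ have the strictly positive entries $\sigma(1)/|Z(x)|$.

Let $U\subset\mathbf R[M]$ be the fixed space of $A$, let $d=\dim U$, and let $K$ be the cone of positive vectors in $U$. This is a pointed polyhedral cone. It has dimension $d$, because it contains the vector $e+Ae$, all of whose coordinates are strictly positive.

Choose a complete flag of faces $0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_d=K$, and choose $v_k$ in the relative interior of $K_k$. Then $v_1,\dots,v_d$ is a basis of $U$. Faces of $K$ are cut out by the vanishing of coordinates, so the supports of the $v_k$ strictly increase. For $k\ge1$, pick

$$m_k\in\operatorname{supp}v_k\setminus\operatorname{supp}v_{k-1},$$

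and scale $v_k$ so that $m_k$ has coefficient $1$. We can take every $m_k\ne e$. Indeed, $e$ already occurs in $v_1=Av_1$, and $v_1$ is not a multiple of $e$ because $Ae\ne e$.

For a large number $N$, consider the list

$$e;\qquad m+Ne\quad(m\in M\setminus\{e,m_1,\dots,m_d\});\qquad v_1,\dots,v_d.$$

It is unitriangular in this order, because $v_k$ does not involve $m_l$ for $l>k$. This gives (III), and hence (II).

Each $v_k$ is positive and fixed by $A$. The vectors $Ae$ and $Am+NAe$ are positive for large $N$. This gives (I).

Finally, $A$ is $1$ on $U$ and $-1$ on $\mathbf R[M]/U$. Listing $v_1,\dots,v_d$ first gives (IV). ∎
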